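# The Sum Capacity of Overloaded CDMA with Optimum Signature Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the large-system sum capacity of overloaded synchronous CDMA with a finite input alphabet when the signature matrix is optimized. The result holds at every fixed Signal-to-Noise Ratio (SNR) per chip once the load is large enough, and at every load once the SNR is small enough. It covers every symmetric input law with nonzero fourth cumulant. The main theorem is a nonasymptotic converse: no real matrix exceeds the replica formula for random Welch Bound Equality (WBE) sequences. Submatrices of Hadamard matrices attain this bound, so binary and real signatures have the same capacity. For binary users of fixed amplitude, the formula remains exact when the input probabilities are also optimized. For skewed inputs it can be exceeded.

## I. INTRODUCTION

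The sum capacity of a CDMA system is the largest mutual information that can be obtained by choosing its signature matrix. For Gaussian inputs, WBE matrices are optimum [3]. For finite alphabets with more users than chips, Alishahi et al. [1], [2] bounded the capacity from below by random matrices and from above by the entropy of a single chip. They also asked how it depends on the signature alphabet. Their bounds do not meet at a fixed load and SNR.

Exact results have concerned random ensembles. The formula of Tanaka [4] and Guo and Verdú [5] for independent entries has been proved; see [6], [7]. A replica formula for orthogonally invariant matrices was proposed in [8], and proved in [9] for spectra of small width. The work closest to the present paper is that of Kitagawa and Tanaka [10]. They argued by the replica method that WBE spectra are best within the orthogonally invariant class, and pointed out that the unrestricted optimum is unknown. Optimum matrices of small size have been sought numerically [11].

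The missing part is a converse. A designer may use unequal powers, repeated signatures or lattice structure, and results on random ensembles do not control such choices. We prove a converse for all matrices and show that it is tight. The only restriction is that the average SNR per user be below a constant depending on the input law and on the SNR per chip.

The proof replaces the users one at a time by Gaussian users, in the manner of Lindeberg. The error in each step is, to leading order, the fourth cumulant of the removed user times that of its interference. We show that these have the same sign on average, so that every error is favorable. For this we use stochastic localization [12], also known as the Polchinski flow [13]. Covariance and derivative estimates along such flows appear in [14], [15], and related Ising measures arise in vector balancing [16]. The effect of skewness resembles the Hermite perturbations of [17]. The achievability proof is assembled from known tools [18]–[20].

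Section II gives the model and the known results that we use. Section III contains the converse, and Section IV the capacity and examples. Section V concludes. All proofs are in the appendices.

## II. PRELIMINARIES

### *A. Channel Model and Power Constraint*

With $n$ users and $m<n$ chips, the channel is
$$Y=\mathbf AX+Z,\qquad \operatorname{tr}(\mathbf A^T\mathbf A)\le ns, \tag{1}$$
where $Z$ is standard Gaussian. The load is $\beta=n/m$, the average SNR per user is $s$, and the SNR per chip is $\lambda=\beta s$. In the notation of [1], $s=2\eta$.

Unless stated otherwise, the $X_j$ are i.i.d. with a finitely supported law $P$ on $[-\alpha,\alpha]$, of mean $0$, variance $1$ and cumulants $\kappa_3,\kappa_4$. We call $P$ *admissible* if it is symmetric and $\kappa_4\ne0$. We write $\mathbb H$ for entropy in nats and $I(\mathbf A)=\mathbb I(X;Y)=\mathbb H(Y)-\mathbb H(Z)$. The letter $N$ denotes an independent standard normal variable. Positive constants $K$ and $c\le 1$ depend only on $P$ and on a given number $\Lambda\geq1$, and may change from line to line.

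### *B. Definition of the Sum Capacity and Known Results*

*Definition 1 (Sum Capacity):* For $\mathcal S\subseteq\mathbb R$, let $C(m,n,P,\mathcal S,s)$ be the supremum of $I(\mathbf A)$ over matrices satisfying (1) that are multiples of a matrix with entries in $\mathcal S$.

Let $i(t)$ and $\operatorname{mmse}(t)$ be the mutual information and minimum mean square error of the channel $\sqrt tX_1+N$. Put $d(t)=\frac12\log(1+t)-i(t)$.

*Theorem 1 (The Scalar Channel [21], [22]):* We have $i'=\frac12\operatorname{mmse}$, also in the presence of side information, and $-\operatorname{mmse}'$ is the mean square of the posterior variance. As $t\to0$, $d(t)=\kappa_3^2t^3/12+O(t^4)$. For symmetric $P$, $d(t)=\kappa_4^2t^4/48+O(t^5)$. These expansions may be differentiated.

*Theorem 2 (State Evolution, a Special Case of [18, Theorem 2]):* Let $\boldsymbol\Psi$ be deterministic symmetric $n\times n$ matrices of bounded norm, with $\omega_n=\frac1n\operatorname{tr}\boldsymbol\Psi^2\to\omega$. Suppose that all entries of $\boldsymbol\Psi$ and $\boldsymbol\Psi^2-\omega_n\mathbf I$ are $O(n^{-1/2+\epsilon})$ for every $\epsilon>0$. Let $\mathbf S$ be a diagonal matrix of independent uniform signs. Let $w_j$ be i.i.d. vectors, independent of $\mathbf S$, whose law is determined by its moments. Define
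$$z^t=\mathbf S\boldsymbol\Psi\mathbf S\,f_t(z^{t-1},w),\qquad z^0=0,$$
with Lipschitz $f_t$ applied entrywise. Let $\mathsf Z_0=0$, and let $\mathsf Z_t$ be centered Gaussian, independent of $w_1$, with variance $\omega\,\mathbb Ef_t(\mathsf Z_{t-1},w_1)^2$. If $\mathbb E\,\partial_1f_t(\mathsf Z_{t-1},w_1)=0$ for all $t$, then for each $t$ the empirical law of $(z_j^t,w_j)$ converges weakly, in probability, to the law of $(\mathsf Z_t,w_1)$.

### *C. The Single-Letter Formula*

For $\lambda\le\Lambda$ and small $s$, the equations
$$\frac1\gamma=\frac1s+(\beta-1)v,\qquad \frac1v=\frac1{\operatorname{mmse}(\gamma)}-\gamma \tag{2}$$
have a unique solution with $v\in[0,1]$ (Appendix D), and $v\ge\frac12$. Define
$$C^*(\beta,s)=i(\gamma)-\tfrac12\log(1+v\gamma)+\tfrac1{2\beta}\log(1+v\lambda). \tag{3}$$
This is the WBE formula of [8], [10] in different variables. Equations (2) say that (3) is stationary in $v$ and $\gamma$. For any $v\in(0,1]$, put
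$$\Phi(v)=\sup_{t\ge0}\left\{i(t)-\tfrac12\log(1+vt)\right\}.$$
By Theorem 1, $1/\operatorname{mmse}(t)-t$ is strictly increasing. At the solution of (2), the supremum is therefore attained at $t=\gamma$. Hence
$$C^*=\Phi(v)+\tfrac1{2\beta}\log(1+v\lambda),\qquad 0<\Phi(v)\le s/2. \tag{4}$$

## III. AN UPPER BOUND FOR ALL SIGNATURE MATRICES

### *A. Replacing One User*

The first lemma describes the interference seen by a user with signature $a$.

*Lemma 1 (Cumulants of the Interference):* Let $\|\mathbf B\|^2\le\Lambda$, and let the columns of $\mathbf B$ have squared length at most $\varepsilon$. Let $Y=\mathbf BX+Z$, where the $X_j\in[-\alpha,\alpha]$ are independent with arbitrary laws. Let $e^{-U}$ be the density of $Y$. Fix $a\in\mathbb R^m$, put $\sigma=|a|^2$, and let primes on $U$ denote derivatives along $a$.

If $\varepsilon$ is small enough in terms of $\Lambda$ and $P$, there is a function $0\le\mathcal N\le K\varepsilon\sigma^2$ on $\mathbb R^m$, positive unless $\mathbf B^Ta=0$, with the following properties.

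(i) At every point,
$$c\sigma\le U''\le\sigma,\quad (U''')^2\le K\sigma\mathcal N,\quad |U''''|\le K\mathcal N,\quad \mathcal N(y+xa)\le e^{K\sqrt\sigma|x|}\mathcal N(y).$$

(ii) Suppose that $\kappa_4\neq0$ and that the third and fourth cumulants of every $X_j$ are within $K\sqrt\varepsilon$ of $0$ and $\kappa_4$. Then
$$\kappa_4\,\mathbb EU''''(Y)\le-c\,\mathbb E\mathcal N(Y),\qquad \mathbb E|U'''(Y)|\le K\varepsilon^{1/4}\big(\sigma\,\mathbb E\mathcal N(Y)\big)^{1/2}.$$

The proof is given in Appendix A.

*Lemma 2 (Gaussian Replacement):* In the setting of Lemma 1(ii), let $\sigma\le\varepsilon$, and let $X_0$ be independent of $Y$ with admissible law $P$. For every $v\in(0,1]$,
$$\mathbb H(Y+aX_0)-\mathbb H(Y+\sqrt v\,aN)\le\Phi(v)-c\,\mathbb E\mathcal N(Y).$$

The proof is given in Appendix B.

### *B. Sum Capacity Upper Bound*

*Theorem 3 (An Entropy Inequality for Weak Users):* For admissible $P$ and every $\Lambda$, there is $\varepsilon>0$ with the following property. If $\|\mathbf A\|^2\le\Lambda$ and all $n$ columns of $\mathbf A$ have squared length at most $\varepsilon$, then for all $v\in(0,1]$,
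$$I(\mathbf A)\le n\Phi(v)+\tfrac12\log\det(\mathbf I+v\mathbf A^T\mathbf A). \tag{5}$$
The inequality is strict unless the columns are orthogonal.

The next theorem places no condition on the norm of the matrix or on the individual powers.

*Theorem 4 (The Converse):* For admissible $P$ and every $\Lambda$, there is $s_0>0$ with the following property. For all $n>m$ and $0<s\le s_0$ with $ns/m\le\Lambda$, every real $m\times n$ matrix satisfying (1) has
$$I(\mathbf A)<n\,C^*(n/m,s).$$

Both theorems are proved in Appendix C.

## IV. THE SUM CAPACITY

### *A. Exact Asymptotic Capacity*

*Theorem 5 (The Sum Capacity):* For every symmetric $P$ and every $\Lambda$, there is $s_0>0$ such that the following holds for $\beta>1$, $0<s\le s_0$ and $\beta s\le\Lambda$. As $m,n\to\infty$ with $n/m\to\beta$, signatures with entries in $\{\pm1\}$ achieve at least $C^*(\beta,s)$ per user. If $P$ is admissible, then for every alphabet $\{\pm1\}\subseteq\mathcal S\subseteq\mathbb R$,
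$$\lim\frac1nC(m,n,P,\mathcal S,s)=C^*(\beta,s).$$

The proof is given in Appendix D.

*Theorem 6 (Binary CDMA with Arbitrary Input Probabilities):* Let $C^*$ be computed for the uniform law on $\{\pm1\}$. In the range of Theorem 4, with a possibly smaller $s_0$, we have $I(\mathbf A)\le nC^*(n/m,s)$ for every real matrix satisfying (1) and all independent $\{\pm1\}$-valued inputs. Consequently,
$$\lim_{\substack{m,n\to\infty\\ n/m\to\beta}}\frac1n\ \max_{\mathbf A\in\sqrt{s/m}\,\{\pm1\}^{m\times n}}\ \max_{p_1\times\cdots\times p_n}\mathbb I(X;Y)=C^*(\beta,s).$$

The proof is given in Appendix E. The left side is the binary sum capacity studied in [2] and in [1, Theorems 8–12].

*Remark 1:* By the strict inequality in Theorem 4, no finite matrix attains the limit. Kronecker enlargement of a fixed matrix by Hadamard matrices, as in [1], leaves the rate per user unchanged. It is therefore strictly suboptimal.

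### *B. Examples*

Expanding (3) about its stationary point in $v$, and using $1-v=O(d'(\gamma))$, gives
$$C^*=\tfrac1{2\beta}\log(1+\beta s)-d(\gamma)+O\big(s\,d'(\gamma)^2\big),\qquad \gamma=\frac{s\,(1+O(s))}{1+\beta s}. \tag{6}$$

*Example 1 (Admissible Inputs):* Binary inputs have $\kappa_4=-2$. Their capacity lies below the upper bound of [1, Theorem 12] by $\frac1{12}\big(\frac s{1+\beta s}\big)^4(1+O(s))$. Every uniform PAM alphabet is admissible. Binary users that are active with probability $p$ have $\kappa_4=1/p-3$, and are admissible unless $p=1/3$.

*Example 2 (Skewed Inputs):* Let $\kappa_3\ne0$ and $\beta>2$. Group the users in pairs with opposite signatures. Each pair acts as one user with the symmetric input $(X_1-X_2)/\sqrt2$. By Theorem 5 and (6), the loss from $\frac1{2\beta}\log(1+\beta s)$ is then $O(s^4)$, whereas $C^*$ loses order $s^3$. Thus (3) is not an upper bound for skewed inputs.

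*Remark 2:* Definition 1 of [1] also allows the amplitude to be rescaled after the inputs have been biased. That quantity is strictly larger than the one in Theorem 6 for $\beta>2$ and small $s$. Indeed, pair binary users with $p(1-p)=1/6$ as in Example 2. The means cancel and each pair has $\kappa_4=0$, so the loss is $O(s^5)$. We do not determine the capacity under that normalization.

## V. SUMMARY OF THE MAIN RESULTS, CONCLUSION, AND FUTURE WORK

For admissible inputs, (3) is the sum capacity over all signature matrices when the SNR per chip is bounded and the SNR per user is small. In this range binary signatures lose nothing against real ones. For binary users of fixed amplitude, uniform inputs are asymptotically optimum.

We have not computed $s_0$, and the proof gives no result for $s>s_0$. The main remaining question is whether (5) holds for uniform binary inputs with no restriction on $\mathbf A$. This would extend the converse to every SNR. The capacity for skewed inputs is also open.

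## APPENDIX

### *A. Proof of Lemma 1*

Put $\mathbf G=\mathbf B^T\mathbf B$, $\mathbf J=\Lambda\mathbf I-\mathbf G\succeq0$ and $g=\mathbf B^Ta$. Then $|\mathbf Ge_j|^2\le\Lambda\varepsilon$ and $|g|^2\le\Lambda\sigma$. For $t\in[0,1]$, define
$$L_t(h)=\log\mathbb E\,e^{h^TX-\frac12X^T(\mathbf G+t\mathbf J)X},\qquad \ell_{t,j}(u)=\log\mathbb E\,e^{uX_j-\frac12t\Lambda X_j^2}.$$
We suppress the indices of $\ell$ and apply it entrywise. Products of vectors are also entrywise. Derivatives of $\ell$ of orders $1$ to $6$ are bounded by $K$, and $0\le\ell''\le\alpha^2$. Moreover,
$$L_1(h)=\sum_j\ell_{1,j}(h_j),\qquad U(y)=\tfrac12|y|^2-L_0(\mathbf B^Ty)+\text{const}.$$

*1) The flow:* Let $M=\nabla L_t$ and $\mathbf Q=\nabla^2L_t\succeq0$. Direct differentiation gives
$$2\partial_tL=-\operatorname{tr}(\mathbf{JQ})-M^T\mathbf JM,\qquad 2\partial_t\ell=-\Lambda(\ell''+\ell'^2). \tag{7}$$
Let $dh_t=\mathbf JM\,dt+\mathbf J^{1/2}d\mathsf B_t$, started at $h+xg$, where $\mathsf B$ is a Brownian motion. Dots denote derivatives in $x$ with $\mathsf B$ fixed. For fixed $n$, all spatial derivatives of $L_t$ are bounded, which justifies the differentiations below. Let $\mathbb E_t$ denote conditioning on the past. Let $\mathbf R_t$ be the Jacobian of $h_t\mapsto h_1$, which is the propagator of the linear equation with coefficient $\mathbf{JQ}$.

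Differentiate (7) once and three times, and apply Itô's formula. This shows that $M$ is a martingale, and so is $\nabla^3L_t(h_t)$ evaluated at three vectors carried by the linearized flow. Hence
$$\dot{\mathbf Q}_t=\mathbb E_t[\mathbf R_t^T\mathbf D\mathbf R_t],\qquad \mathbf D=\operatorname{diag}(\ell'''(h_1)\dot h_1). \tag{8}$$
Define
$$H=h_t-(1-t)\mathbf GM,\qquad \delta=M-\ell'(H),\qquad n_j=e_j-(1-t)\mathbf{QG}e_j,$$
$$r_j=n_j^T\mathbf Jn_j-\Lambda,\qquad z_j=\dot n_j^T\mathbf J\dot n_j.$$
Then $dH_j=\Lambda M_jdt+n_j^T\mathbf J^{1/2}d\mathsf B_t$, with $H_1=h_1$ and $\delta_1=0$. Itô's formula and (7) give
$$H_t=\mathbb E_t[h_1-\Lambda(1-t)\ell'(h_1)], \tag{9}$$
$$\delta_t=\mathbb E_t\int_t^1\Big(\Lambda\ell''(H)\delta+\tfrac12\ell'''(H)r\Big)du. \tag{10}$$
For a random vector, write $\|\xi\|_{(p)}=(\mathbb E\sum_j|\xi_j|^p)^{1/p}$. Conditional expectation contracts these norms.

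*2) First derivatives and the covariance bound:* Suppose that $\mathbf Q\preceq2\alpha^2\mathbf I$ at all points and all times in $[t_0,1]$. Start the flow at such a time, with any direction $g$. Then $\|\mathbf R_t\|\le K$ and $|r_j|\le K\sqrt\varepsilon$. By (10) and Gronwall's inequality, $|\delta_j|\le K\sqrt\varepsilon$.

Let $\mathbf F,\mathbf F'$ have norm at most $K$, and let the columns of $\mathbf F'$ have length at most $K\sqrt\varepsilon$. The matrix $(|F_{lj}F'_{lj}|)$ has column sums at most $K\sqrt\varepsilon$ and row sums at most $K$. By interpolation, for $p\ge2$,
$$\Big\|\Big(\sum_l\xi_lF_{lj}F'_{lj}\Big)_j\Big\|_p\le K\varepsilon^{1/4}\|\xi\|_p. \tag{11}$$
If $\mathbf F=\mathbf F'$, the factor improves to $K\varepsilon^{1/2}$.

Now $\dot r_j=-2(1-t)n_j^T\mathbf J\dot{\mathbf Q}\mathbf Ge_j$, so (8) and (11), with $\mathbf F'=\mathbf R_t\mathbf G$, bound $\dot r$. Differentiating (9) bounds $\dot H$. Differentiating (10) gives
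$$\|\dot\delta_t\|_{(p)}\le K\int_t^1\big(\|\dot\delta\|_{(p)}+\sqrt\varepsilon\|\dot H\|_{(p)}+\|\dot r\|_{(p)}\big)du.$$
Thus, for $p=2,4$ and uniformly in time,
$$\|\dot H\|_{(p)}\le K\|\dot h_1\|_{(p)},\qquad \|\dot r\|_{(p)}+\|\dot\delta\|_{(p)}\le K\varepsilon^{1/4}\|\dot h_1\|_{(p)}. \tag{12}$$
Since $|\dot h_1|\le K|g|$, the case $p=2$ at the starting time gives $\|\nabla\delta\|\le K\varepsilon^{1/4}$.

Put $\mathbf V=\operatorname{diag}\ell''(H)$. Differentiating $M=\ell'(H)+\delta$ yields $(\mathbf I+(1-t)\mathbf{VG})\mathbf Q=\mathbf V+\nabla\delta$. Let
$$\mathbf Q^\circ=\mathbf V^{1/2}\big(\mathbf I+(1-t)\mathbf V^{1/2}\mathbf G\mathbf V^{1/2}\big)^{-1}\mathbf V^{1/2}\preceq\alpha^2\mathbf I.$$
The inverse of $\mathbf I+(1-t)\mathbf{VG}$ is $\mathbf I-(1-t)\mathbf Q^\circ\mathbf G$. Hence $\|\mathbf Q-\mathbf Q^\circ\|\le K\varepsilon^{1/4}$, and $\mathbf Q\preceq\frac32\alpha^2\mathbf I$ on $[t_0,1]$ for small $\varepsilon$.

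The function $\sup_h\|\mathbf Q_t(h)\|$ is continuous in $t$ and is at most $\alpha^2$ at $t=1$. We may therefore take $t_0=0$. At $t=0$ we have $\mathbf I-\mathbf B\mathbf Q^\circ\mathbf B^T=(\mathbf I+\mathbf{BVB}^T)^{-1}$, so
$$c\,\mathbf I\preceq\nabla^2U=\mathbf I-\mathbf{BQB}^T\preceq\mathbf I. \tag{13}$$

*3) Second derivatives:* From now on the flow starts at time $0$ from $h=\mathbf B^Ty$, with $g=\mathbf B^Ta$. Define
$$\mathcal N(y)=\mathbb E\|\dot h_1\|_4^4.$$
Since $\dot h_1=\mathbf R_0g$ and $\mathbf R_0$ is invertible, $\mathcal N>0$ unless $g=0$.

We have $\ddot h_0=0$ and $\partial_t\ddot h=\mathbf J(\mathbf Q\ddot h+\dot{\mathbf Q}\dot h)$. By (8), $|\dot{\mathbf Q}_t\dot h_t|\le K\mathbb E_t\|\dot h_1\|_4^2$. Together with (9), this gives
$$\|\ddot h\|_{(2)}+\|\ddot H\|_{(2)}\le K\mathcal N^{1/2}. \tag{14}$$

Let $\|\cdot\|_{S_4}$ be the Schatten norm. By (8), $\|\dot{\mathbf Q}_u\|_{S_4}\le K\mathbb E_u\|\dot h_1\|_4$. Variation of constants gives $\|\dot{\mathbf R}_t\|_{S_4}\le K\int_t^1\|\dot{\mathbf Q}_u\|_{S_4}du$. Now differentiate (8), and use $\|\mathbf D\dot{\mathbf R}\|_F\le\|\mathbf D\|_{S_4}\|\dot{\mathbf R}\|_{S_4}$ and $\|\dot{\mathbf D}\|_F\le K(\|\dot h_1\|_4^2+|\ddot h_1|)$. We obtain
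$$\mathbb E\|\ddot{\mathbf Q}\|_F^2\le K\mathcal N. \tag{15}$$

By (8), $z_j\le K\mathbb E_t\sum_l\dot h_{1,l}^2(\mathbf R_t\mathbf G)_{lj}^2$, so (11) bounds $z$. Next,
$$\ddot r_j=2z_j-2(1-t)n_j^T\mathbf J\ddot{\mathbf Q}\mathbf Ge_j,$$
and the last term has $\ell^2$ norm at most $K\sqrt\varepsilon\|\ddot{\mathbf Q}\|_F$. Finally, differentiate (10) twice. Up to bounded factors, the terms in the integrand are $\ddot\delta$, $\ddot r$, $\dot H\dot\delta$, $\dot H\dot r$, and the products of $\delta$ or $r$ with $\dot H^2$ or $\ddot H$. Hölder's and Gronwall's inequalities give
$$\|z\|_{(2)}\le K\varepsilon^{1/2}\mathcal N^{1/2},\qquad \|\ddot r\|_{(2)}+\|\ddot\delta\|_{(2)}\le K\varepsilon^{1/4}\mathcal N^{1/2}. \tag{16}$$

By (8), $-U'''=\mathbb E\sum_j\ell'''(h_{1,j})\dot h_{1,j}^3$. This identity and its derivative give the bounds on $U'''$ and $U''''$ in (i). Also,
$$|\dot{\mathcal N}|\le4\|\dot h_1^3\|_{(2)}\|\ddot h_1\|_{(2)}\le K|g|\mathcal N.$$
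With (13), this proves (i).

The process $\dot H_j$ has drift $\Lambda(\ell''\dot H_j+\dot\delta_j)$ and quadratic variation rate $z_j$. Itô's formula, (12) and (16) show that
$$\partial_t\|\dot H\|_{(4)}^4\le K\|\dot H\|_{(4)}^4+K\varepsilon^{1/4}\mathcal N.$$
Since $\dot H_1=\dot h_1$, for small $\varepsilon$ we get
$$c\,\mathcal N\le\|\dot H_0\|_4^4\le K\mathcal N. \tag{17}$$
Here $\dot H_0=\mathbf B^T(\nabla^2U)a$. By (13), its entries are at most $\sqrt{\varepsilon\sigma}$ in absolute value, and $|\dot H_0|^2\le\Lambda\sigma$. Therefore $\mathcal N\le K\varepsilon\sigma^2$.

*4) A local formula:* Put $S_t=\sum_j\ell'''(H_j)\dot H_j^3$, so that $-U'''=\mathbb ES_1$. The covariation rate of $H_j$ and $\dot H_j$ is $\dot r_j/2$. By (7),
$$\partial_t\ell'''=-\Lambda\big(\tfrac12\ell^{(5)}+\ell'\ell''''+3\ell''\ell'''\big).$$
The drift of $S_t$ is therefore
$$\Delta=\sum_j\Big[\big(\Lambda\ell''''\delta_j+\tfrac12\ell^{(5)}r_j\big)\dot H_j^3+\big(3\Lambda\ell'''\dot\delta_j+\tfrac32\ell''''\dot r_j\big)\dot H_j^2+3\ell'''z_j\dot H_j\Big].$$
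Taking one factor $\dot H$ in the norm $\|\cdot\|_{(2)}$ gives $\mathbb E|\Delta|\le K\varepsilon^{1/4}(\sigma\mathcal N)^{1/2}$.

Up to bounded factors, the terms of $\dot\Delta$ are:

- $\delta$ or $r$, times $\dot H^4$ or $\dot H^2\ddot H$;
- $\dot\delta$ or $\dot r$, times $\dot H^3$ or $\dot H\ddot H$;
- $\ddot\delta$, $\ddot r$ or $z$, times $\dot H^2$;
- $z\ddot H$ and $\dot z\dot H$.

For the last term, use $|\dot z_j|\le Kz_j^{1/2}|\ddot{\mathbf Q}\mathbf Ge_j|$. By Hölder's inequality, (12) and (14)–(16), we get $\mathbb E|\dot\Delta|\le K\varepsilon^{1/4}\mathcal N$. Now $\mathbb ES_1=S_0+\int_0^1\mathbb E\Delta\,dt$ for every $x$. With all quantities on the right evaluated at time $0$, it follows that
$$-U'''=\sum_j\ell'''(H_j)\dot H_j^3+O\big(\varepsilon^{1/4}(\sigma\mathcal N)^{1/2}\big), \tag{18}$$
$$-U''''=\sum_j\big[\ell''''(H_j)\dot H_j^4+3\ell'''(H_j)\dot H_j^2\ddot H_j\big]+O(\varepsilon^{1/4}\mathcal N). \tag{19}$$

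*5) Averaging:* Now let $y=Y$ and average over $Y$. Let $\partial_j$ be the derivative along the $j$th column of $\mathbf B$. At time $0$,
$$H_j=\partial_jU,\qquad \partial_jH_j\le\varepsilon,\qquad \partial_j\dot H_j=-(\mathbf G\dot{\mathbf Q}\mathbf G)_{jj}.$$
For $F=\dot H_j^2$, integration by parts gives $\mathbb EH_j^2F^2\le\varepsilon\mathbb EF^2+2\mathbb EH_jF\partial_jF$. Hence
$$\mathbb EH_j^2F^2\le2\varepsilon\,\mathbb EF^2+4\,\mathbb E(\partial_jF)^2.$$
Summing over $j$ and using (8) and (11), we obtain
$$\mathbb E\sum_jH_j^2\dot H_j^4\le K\varepsilon^{1/2}\,\mathbb E\mathcal N. \tag{20}$$
Under the hypothesis of (ii), at time $0$ we have $|\ell'''(u)|+|\ell''''(u)-\kappa_4|\le K(\sqrt\varepsilon+|u|)$. By (14), (19), (20) and the Cauchy–Schwarz inequality,
$$\mathbb EU''''=-\kappa_4\,\mathbb E\|\dot H_0\|_4^4+O(\varepsilon^{1/4}\,\mathbb E\mathcal N).$$
The first claim of (ii) now follows from (17). The second follows in the same way from (18). □

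### *B. Proof of Lemma 2*

We may assume $a\neq0$. Write $Y=Y^\perp+aW$ with $Y^\perp\perp a$, and condition on $Y^\perp$. The entropy difference in the lemma is the average of $\mathbb H(W+X_0)-\mathbb H(W+\sqrt vN)$.

Translate $W$ so that its mode is $0$. Its density is $f\propto e^{-U}$, where $U(0)=0$ and $U$ satisfies Lemma 1(i). Put
$$\gamma_0=U''(0),\qquad \bar\gamma=\mathbb EU''(W),\qquad \mathcal N_0=\mathcal N(0).$$
Let $T(x)$ denote any function of the form $Ke^{K\sqrt\sigma|x|}$; such functions absorb powers of $\sqrt\sigma x$. We have $f\le K\sqrt\sigma e^{-c\sigma x^2/2}$ and $\mathcal N_0\le K\mathbb E\mathcal N(W)$.

Let $p$ and $q=e^{-V}$ be the densities of $W+X_0$ and $W+N$, and put $F(z)=\mathbb EV(W+z)$. With $\mathbb D$ denoting relative entropy,
$$\mathbb H(p)-\mathbb H(q)=\mathbb EF(X_0)-\mathbb EF(N)-\mathbb D(p\|q). \tag{25}$$

*1) The linear term:* Let $e^{-V_t}$ be the density of $W+\mathsf B_t$. Then $0\le V_t''\le\sigma$ and $2\partial_tV_t=V_t''-V_t'^2$. With $\mathcal A=\partial_t-\frac12\partial^2+V_t'\partial$, we have
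$$\mathcal AV_t'''=-3V_t''V_t''',\qquad \mathcal AV_t''''=-4V_t''V_t''''-3V_t'''^2.$$
The operator $\frac12\partial^2-V_t'\partial$ generates the time reversal of $W+\mathsf B_t$. The Feynman–Kac formula first gives $|V_t'''|\le\mathbb E[\,|U'''(W)|\mid W+\mathsf B_t]$, and then
$$\big|V''''(W+N)-\mathbb E[U''''(W)\mid W+N]\big|\le K\sigma\,\mathbb E[\mathcal N(W)\mid W+N].$$

Put $\rho_z(y)=f(y-z)/q(y)$, so that $F''''(z)=\mathbb E[(V''''\rho_z)(W+N)]$. From $0\le U''\le\sigma$ and $|U'(y)|\le\sigma|y|$, we get $e^{-\sigma/2}\le q(y)/f(y)\le e^{\sigma^2y^2/2}$. Hence
$$|\log\rho_z(y)|\le\sqrt\sigma\,(1+z^2+\sigma y^2).$$
For small $\varepsilon$, this gives $|\rho_z(y)-1|\le K\sqrt\sigma\,e^{c(z^2+\sigma y^2)/16}$. Therefore
$$F''''(z)=\mathbb EU''''(W)+O\big(\sqrt\sigma\,\mathcal N_0e^{z^2/16}\big).$$
The first three moments of $X_0$ and $N$ agree. By Taylor's formula,
$$\mathbb EF(X_0)-\mathbb EF(N)=\frac{\kappa_4}{24}\mathbb EU''''(W)+O(\sqrt\sigma\,\mathcal N_0). \tag{26}$$

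*2) Comparison with Gaussian interference:* Split $w=U-\gamma_0x^2/2$ into its even and odd parts $w_e$ and $w_o$. By Lemma 1(i),
$$|w_e|+w_o^2\le\mathcal N_0\sigma^{-2}T,\qquad |w_e''|\le\mathcal N_0\sigma^{-1}T,\qquad |w_o''|\le\mathcal N_0^{1/2}T.$$
The even part of $e^{-U}$ is $e^{-\gamma_0x^2/2-w_e}\cosh w_o$. It differs from $e^{-\gamma_0x^2/2}$ by at most $(|w_e|+w_o^2)e^{-c\sigma x^2/2}$. So for every even function $k$ with $|k|\le T$,
$$\big|\mathbb Ek(W)-\mathbb Ek(N/\sqrt{\gamma_0})\big|\le K\mathcal N_0/\sigma^2. \tag{27}$$
The odd part of $e^{-U}$ is at most $|w_o|e^{-c\sigma x^2/2}$ in absolute value. Consequently,
$$|\bar\gamma-\gamma_0|=|\mathbb Ew_e''(W)+\mathbb Ew_o''(W)|\le K\mathcal N_0/\sigma. \tag{28}$$

*3) The divergence:* Let $\psi$ be the value that $\log(p/q)$ would have if $W$ were $N/\sqrt{\gamma_0}$. With $t=\gamma_0y$,
$$\psi(y)=\tfrac12\log(1+\gamma_0)-\frac{t^2}{2(1+\gamma_0)}+\log\mathbb Ee^{tX_0-\gamma_0X_0^2/2}.$$
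This function is even and bounded above by $K$. It satisfies $|\psi''''|\le K\gamma_0^4$ and $|\psi|\le K(\gamma_0^2+t^4)$. Define
$$k(x)=\mathbb E\psi(x+X_0)-\mathbb E\big[e^{\psi(x+N)}-1\big].$$
Then $k$ is even. Moment matching and $|e^\psi-1-\psi|\le K\psi^2$ give $|k|\le\sigma^4T$.

The variational formula for relative entropy gives $\mathbb D(p\|q)\ge\mathbb Ek(W)$. For $W=N/\sqrt{\gamma_0}$, both sides equal $d(\gamma_0)$. Using (27), (28) and $|d'(t)|\le Kt^2$, we obtain
$$\mathbb D(p\|q)\ge d(\bar\gamma)-K\sigma\mathcal N_0. \tag{29}$$

*4) Conclusion:* The Fisher information of $W$ is $\bar\gamma$. By Stam's inequality [23], that of $W+\sqrt tN$ is at most $\bar\gamma/(1+t\bar\gamma)$. De Bruijn's identity then gives
$$\mathbb H(W+N)-\mathbb H(W+\sqrt vN)\le\tfrac12\log\frac{1+\bar\gamma}{1+v\bar\gamma}.$$
Adding this to (25), and using (26) and (29), we find
$$\mathbb H(W+X_0)-\mathbb H(W+\sqrt vN)\le\Phi(v)+\frac{\kappa_4}{24}\mathbb EU''''(W)+K\sqrt\varepsilon\,\mathbb E\mathcal N(W).$$
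Average over $Y^\perp$ and apply Lemma 1(ii). □

### *C. Proof of Theorems 3 and 4*

*1) Theorem 3:* Put $\mathcal E(\mathbf A)=I(\mathbf A)-\frac12\log\det(\mathbf I+v\mathbf A^T\mathbf A)$, and write $\mathbf A=[\mathbf B\ \ a]$. Replace the last user by $\sqrt vN$ using Lemma 2, absorb it into the noise, and whiten. This gives
$$\mathcal E(\mathbf A)\le\Phi(v)-c\,\mathbb E\mathcal N+\mathcal E\big((\mathbf I+vaa^T)^{-1/2}\mathbf B\big).$$
Whitening increases neither the norm nor the column lengths, so (5) follows by induction. Equality forces $\mathbf B^Ta=0$, in which case whitening leaves $\mathbf B$ unchanged. By induction, the columns are then orthogonal. □

*2) Theorem 4:* Let $v$ solve (2), and put $\nu=v/(1+v\lambda)$. Keeping $m$ fixed, maximize
$$\mathcal L(\mathbf A)=I(\mathbf A)-\tfrac\nu2\operatorname{tr}(\mathbf A^T\mathbf A)-n'\Phi(v)$$
over all $n'\ge0$ and all real $m\times n'$ matrices. A maximizer $\mathbf A$ exists because $I(\mathbf A)\le\frac12\log\det(\mathbf I+\mathbf{AA}^T)$ and $\Phi(v)>0$. Its columns $a_l$ are nonzero. We show that it satisfies the hypotheses of Theorem 3.

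Let $\lambda_1=\|\mathbf A\|^2>0$, with right singular vector $u_1$. Stationarity in $\lambda_1$ and Theorem 1 give $\nu=\operatorname{mmse}(u_1^TX\mid Y)$. Linear estimation bounds this by $1/(1+\lambda_1)$. Hence
$$1+\|\mathbf A\|^2\le1/\nu,\qquad \|\mathbf A\|^2\le\Lambda+1. \tag{30}$$

Fix a unit vector $u\in\mathbb R^m$. Let $S=u^TY-\mathbb Eu^TY$, with variance $\tau\le1/\nu$ and fourth cumulant $\chi=\kappa_4\sum_l(u^Ta_l)^4$. By (30), the moments of $S$ up to order $12$ are bounded by $K$.

Add a new user $X_0\sim P$ with signature $\sqrt tu$, where $t\le1$. This increases $I$ by at least $\mathbb I(X_0;S+\sqrt tX_0)$. Apply the variational formula with the test function $\sqrt tX_0\,f(S+\sqrt tX_0)$, where
$$f(x)=x/\tau+\theta\big(x^3-x\,\mathbb ES^4/\tau\big),\qquad |\theta|\le1.$$
Since $\log\mathbb Ee^{xX_0}\le x^2/2+Kx^4$, the increase is at least
$$t\big(\mathbb Ef'(S)-\tfrac12\mathbb Ef(S)^2\big)-Kt^2\ \ge\ t\Big(\frac1{2\tau}-\frac{\theta\chi}\tau-K\theta^2\Big)-Kt^2.$$
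Choose $\theta=-c\chi$. Since $\mathcal L$ cannot increase,
$$\Phi(v)\ge t\big(\tfrac12(1/\tau-\nu)+c\chi^2\big)-Kt^2. \tag{31}$$
Taking $t$ to be a small multiple of $\chi^2$ gives $\chi^4\le K\Phi(v)\le Ks$. With $u=a_j/|a_j|$, we conclude that $|a_j|^2\le Ks^{1/8}$ for every $j$.

For small $s_0$, Theorem 3 therefore applies to $\mathbf A$, with $\Lambda+1$ in place of $\Lambda$. The function $\log(1+vx)-\nu x$ is largest at $x=\lambda$. Summing over the $m$ eigenvalues of $\mathbf{AA}^T$,
$$\max\mathcal L\le\tfrac m2\big(\log(1+v\lambda)-\nu\lambda\big).$$
For any matrix satisfying (1), this gives $I\le n\Phi(v)+\frac m2\log(1+v\lambda)$, which equals $nC^*$ by (4). If equality held, that matrix would maximize $\mathcal L$ and attain equality in (5). It would then have $n>m$ nonzero orthogonal columns, which is impossible. □

### *D. Proof of Theorem 5*

The upper bound follows from Theorem 4. For the lower bound, we combine orthogonal message passing [19] with the area argument of [20].

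*1) The fixed point:* For $\xi\ge0$, consider the map $v\mapsto v'$ given by
$$1/\gamma=1/s+(\beta-1)v,\qquad e=\operatorname{mmse}(\gamma+\xi),\qquad v'=e/(1-\gamma e). \tag{32}$$
It sends $[0,1]$ into itself, and $|d\gamma/dv|\le\Lambda s$. By Theorem 1, $|dv'/d\gamma|\le4\alpha^4$ for $s\le\frac12$. For small $s$, the map is thus a contraction, and its fixed point is unique and smooth in $\xi$. At $\xi=0$ it solves (2).

Let $e(\xi)$ be the value of $e$ at the fixed point, and let $R(\xi)$ be (3) with $i(\gamma+\xi)$ in place of $i(\gamma)$. Stationarity in $\gamma$ and $v$ gives $R'=e/2$. As $\xi\to\infty$, we have $v\to0$ and $R\to\mathbb H(P)$. Hence
$$C^*=\mathbb H(P)-\tfrac12\int_0^\infty e(\xi)\,d\xi. \tag{33}$$

*2) The matrix:* Paley's construction gives Hadamard matrices of order $n'\le n$ with $n'/n\to1$. Extra users cannot decrease $\mathbb H(Y)$, so assume $n'=n$. A change of $s$ by $o(1)$ changes $I/n$ by $o(1)$, so we may keep $\lambda$ fixed.

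Take $m$ rows of the Hadamard matrix, scaled so that $\mathbf A^T\mathbf A=\lambda\boldsymbol\Pi$ for a projection $\boldsymbol\Pi$. The matrix $\boldsymbol\Psi=\frac nm\boldsymbol\Pi-\mathbf I$ has zero diagonal. By Hoeffding's inequality, some choice of rows makes all its entries $O(\sqrt{\log n/n})$. Since
$$\boldsymbol\Psi^2=(\tfrac nm-1)\mathbf I+(\tfrac nm-2)\boldsymbol\Psi,$$
Theorem 2 applies with $\omega=\beta-1$. Multiply the columns of $\mathbf A$ by independent uniform signs, and keep the notation $\boldsymbol\Pi,\boldsymbol\Psi$ for the resulting matrices. As $P$ is symmetric, $I(\mathbf A)$ does not change.

*3) The estimator:* The output is equivalent to $\tilde Y=\boldsymbol\Pi(X+\tilde Z/\sqrt\lambda)$, with $\tilde Z$ standard Gaussian in $\mathbb R^n$. Give the receiver the side information $Y'=\sqrt\xi X+Z'$. Start with the estimate $r=0$ and $v=1$. In each step, compute $\gamma$ and $e$ from (32) and form
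$$u=r+\tfrac nm(\tilde Y-\boldsymbol\Pi r)=X+\tilde Z/\sqrt\lambda+\boldsymbol\Psi\big(X-r+\tilde Z/\sqrt\lambda\big).$$
Let $\hat X_j$ be the scalar posterior mean given $(u_j,Y_j')$, computed as if $u_j-X_j$ were Gaussian with variance $1/\gamma$. Update $r$ to $(\hat X-\gamma eu)/(1-\gamma e)$ and $v$ to $v'$.

In that scalar model, $\mathbb E\,\partial_u\hat X=\gamma e$. The new $r$ therefore has mean derivative zero, is uncorrelated with $\tilde Z$, and has mean square error $v'$. Apply Theorem 2 inductively with $w_j=(X_j,\tilde Z_j,Z_j')$. It shows that the scalar model is the limiting one, because
$$1/\lambda+(\beta-1)(v+1/\lambda)=1/\gamma.$$
Letting the number of steps grow, we obtain $\limsup\frac1n\operatorname{mmse}(X\mid Y,Y')\le e(\xi)$. By Theorem 1,
$$I(\mathbf A)=n\mathbb H(P)-\tfrac12\int_0^\infty\operatorname{mmse}(X\mid Y,Y')\,d\xi.$$
The integrand is at most $n\operatorname{mmse}(\xi)$, which is integrable. Fatou's lemma and (33) give $\liminf I(\mathbf A)/n\ge C^*$. □

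### *E. Proof of Theorem 6*

Maximize $\mathcal L$ as in Appendix C, now also over the means $\mu_j\in[-1,1]$ of the inputs. The bound (30) is unchanged, since all variances are at most $1$.

In (31), take the new user uniform, and put $\zeta=\sum_l\mu_l^2(u^Ta_l)^2$. Then $\tau\le1/\nu-\zeta$ and $\chi=-2\sum_l(u^Ta_l)^4+O(\zeta)$. The coefficient of $t$ in (31) is thus at least $c\big(\sum_l(u^Ta_l)^4\big)^2$. Again $|a_j|^2\le\varepsilon:=Ks^{1/8}$ for all $j$.

Next we compare a user $X_\mu$ of mean $\mu$ with a uniform one. Use the notation of Appendix B; for now only Lemma 1(i) is needed. Let $p_\mu$ be the density of $W+X_\mu$, and put
$$f_\pm(y)=f(y\mp1),\qquad \varphi(y)=\tfrac12\big(U(y+1)-U(y-1)\big).$$
Then $f_\pm=p_0(1\pm\tanh\varphi)$ and $\int p_0\tanh\varphi=0$. It follows that
$$\mathbb H(p_\mu)-\mathbb H(p_0)=\mu\theta-\mathbb D(p_\mu\|p_0),$$
$$\theta=\tfrac12\big(\mathbb D(f_+\|p_0)-\mathbb D(f_-\|p_0)\big)=\int p_0\,\Omega(\varphi),$$
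where $\Omega(t)=t-\tanh t-\tanh t\,\log\cosh t$. This function is odd, and $|\Omega'(t)|\le Kt^2$. In particular, $\theta=0$ for Gaussian $W$.

Put $\vartheta=|U'''(0)|+\mathcal N_0/\sqrt\sigma$. Then $|U'''|\le\vartheta T$, so $|w|\le\vartheta\sigma^{-3/2}T$ and $|\varphi(y)-\gamma_0y|\le\vartheta\sigma^{-1}T$. Also $|\varphi|\le\sqrt\sigma T$. Comparing with $W=N/\sqrt{\gamma_0}$ gives
$$|\theta|\le K\vartheta\le K\,\mathbb E\big[\,|U'''(W)|+\mathcal N(W)/\sqrt\sigma\,\big].$$
Since $\|f_+-f_-\|_1\ge2\,\mathbb P(|W|<1)\ge c\sqrt\sigma$, Pinsker's inequality gives $\mathbb D(p_\mu\|p_0)\ge c\sigma\mu^2$. Averaging over $Y^\perp$, with $X_0$ uniform,
$$\mathbb H(Y+aX_\mu)-\mathbb H(Y+aX_0)\le K|\mu|\,\mathbb E\big[\,|U'''|+\mathcal N/\sqrt\sigma\,\big]-c\sigma\mu^2. \tag{34}$$

By Lemma 1(i), the expectation in (34) is at most $K\sigma^{3/2}$. At the maximizer, therefore, $|\mu_j|\le K\sqrt\varepsilon$ for every $j$; otherwise making user $j$ uniform would increase $\mathcal L$.

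Lemma 1(ii) now applies. Together with $\mathcal N\le K\varepsilon\sigma^2$, it bounds the expectation in (34) by $K\varepsilon^{1/4}(\sigma\mathbb E\mathcal N)^{1/2}$. The right side of (34) is then at most $K\varepsilon^{1/2}\mathbb E\mathcal N$, which is absorbed by the term $-c\,\mathbb E\mathcal N$ of Lemma 2.

Hence Lemma 2, and with it (5), holds for the biased users of the maximizer. The rest of Appendix C gives the upper bound, and Theorem 5 gives the limit. □

## REFERENCES

[1] K. Alishahi, S. Dashmiz, P. Pad, F. Marvasti, M. H. Shafinia, and M. Mansouri, "The enigma of CDMA revisited," arXiv:1005.0677, 2010.

[2] K. Alishahi, F. Marvasti, V. Aref, and P. Pad, "Bounds on the sum capacity of synchronous binary CDMA channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[3] M. Rupf and J. L. Massey, "Optimum sequence multisets for synchronous code-division multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

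[4] T. Tanaka, "A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[5] D. Guo and S. Verdú, "Randomly spread CDMA: Asymptotics via statistical physics," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[6] S. B. Korada and N. Macris, "Tight bounds on the capacity of binary input random CDMA systems," arXiv:0803.1454.

[7] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[8] K. Takeda, S. Uda, and Y. Kabashima, "Analysis of CDMA systems that are characterized by eigenvalue spectrum," *Europhys. Lett.*, vol. 76, 2006.

[9] Y. Li, Z. Fan, S. Sen, and Y. Wu, "Random linear estimation with rotationally-invariant designs: Asymptotics at high temperature," arXiv:2212.10624.

[10] K. Kitagawa and T. Tanaka, "Optimization of sequences in CDMA systems: A statistical-mechanics approach," arXiv:0810.0154.

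[11] M. Heidari Khoozani, A. Rashidinejad, M. H. Lotfi Froushani, P. Pad, and F. Marvasti, "Almost-optimum signature matrices in binary-input synchronous overloaded CDMA," arXiv:1012.2073.

[12] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, vol. 23, 2013.

[13] R. Bauerschmidt, T. Bodineau, and B. Dagallier, "Stochastic dynamics and the Polchinski equation: An introduction," *Probab. Surveys*, vol. 21, 2024.

[14] R. Eldan, F. Koehler, and O. Zeitouni, "A spectral condition for spectral gap: Fast mixing in high-temperature Ising models," *Probab. Theory Relat. Fields*, vol. 182, 2022.

[15] M. Fathi, D. Mikulincer, and Y. Shenfeld, "Transportation onto log-Lipschitz perturbations," *Calc. Var. Partial Differ. Equ.*, vol. 63, 2024.

[16] H. Guo, D. A. Spielman, and X. Zhang, "Subgaussian vector balancing by an Ising model," arXiv:2610.18639.

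[17] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[18] R. Dudeja, S. Sen, and Y. M. Lu, "Spectral universality in regularized linear regression with nearly deterministic sensing matrices," *IEEE Trans. Inf. Theory*, vol. 70, 2024; numbering as in arXiv:2208.02753.

[19] J. Ma and L. Ping, "Orthogonal AMP," *IEEE Access*, vol. 5, 2017.

[20] A. Montanari and D. Tse, "Analysis of belief propagation for non-linear problems: The example of CDMA," in *Proc. IEEE Information Theory Workshop*, 2006.

[21] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[22] D. Guo, Y. Wu, S. Shamai, and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[23] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Inf. Control*, vol. 2, 1959.
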